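\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\sC{{\mathscr{C}}}
\newcommand\sE{{\mathscr{E}}}
\newcommand\sF{{\mathscr{F}}}
\newcommand\sG{{\mathscr{G}}}
\newcommand\sL{{\mathscr{L}}}
\newcommand\sM{{\mathscr{M}}}
\newcommand\sN{{\mathscr{N}}}
\newcommand\sU{{\mathscr{U}}}
\newcommand\sV{{\mathscr{V}}}
\newcommand\sX{{\mathscr{X}}}
\newcommand\sY{{\mathscr{Y}}}
\newcommand\id{{\mathrm{id}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[A short proof of the {\L}ojasiewicz--Simon inequality]{A short proof of the {\L}ojasiewicz--Simon gradient inequality for analytic and Morse--Bott functions on Banach spaces}
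\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the {\L}ojasiewicz--Simon gradient inequality of Feehan and Maridakis \cite[Theorems 1 and 2]{FM}, and of its recent generalization by Dall'Acqua, Rupp, Sch\"atzle, and Schlierf \cite[Theorem 2.1]{DRSS}. A parametrix for the Hessian defines a chart in which each point differs from a point of a fixed finite-dimensional subspace by a linear image of its own gradient. One estimate on the segment between these two points then reduces the result to the classical inequality of {\L}ojasiewicz \cite{Loj}. The same estimate gives the exponent one half for Morse--Bott functions and an inequality in a weaker norm. The latter needs a duality hypothesis that is absent from \cite[Theorem 3]{FM}, as we show by an example.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
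{\L}ojasiewicz \cite{Loj} proved that, near a critical point of an analytic function on Euclidean space, the gradient dominates a power less than one of the difference between the function and its critical value. Simon \cite[Theorem 3]{Simon83} extended this to analytic variational integrals and deduced convergence of gradient flows and uniqueness of tangent cones. Most applications now start from an abstract version of his inequality on a Banach space, such as those of Chill \cite{Chill}, Huang \cite{Huang}, Feehan and Maridakis \cite{FM}, or Rupp \cite{Rupp}. A survey of applications can be found in \cite[Section 1]{FM}.

These abstract versions contain the finite-dimensional inequality as a special case, and their proofs take it as known. The passage to infinite dimensions has been made in three ways. The first adds to the gradient a projection onto the kernel of the Hessian and inverts the sum; see Simon \cite{Simon83, Simon96}, Haraux and Jendoubi \cite{HJ}, and \cite{FM}. The second solves a projected critical point equation by the Implicit Function Theorem; see Chill \cite{Chill}, Dall'Acqua, Rupp, Sch\"atzle, and Schlierf \cite{DRSS}, and Amdeberhan and H\`a \cite{AH}. The third, due to Feehan \cite{FeehanMB}, begins by proving a Morse Lemma for degenerate critical points. The simplest earlier proof that we know is the one in \cite[Section 2]{DRSS}.

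Our proof keeps Simon's idea of reducing to finite dimensions, but is carried out in a chart where most of the usual steps become identities. Let $\sM$ be the gradient of a function $\sE$ with a critical point at the origin. The Fredholm property provides an operator $B$ such that $P=\id-B\sM'(0)$ has finite rank, and the chart is
\[
\Phi(x)=Px+B\sM(x).
\]
By its definition, $\Phi$ has derivative $\id$ at the origin, and $\Phi(x)$ lies within $\|B\|\,\|\sM(x)\|$ of the finite-dimensional space $\Ran P$. All that remains is to bound the derivative of $\sE\circ\Phi^{-1}$ on the segment from $\Phi(x)$ to $Px$.

We state the main inequality in Section \ref{subsec:intro_analytic}, its variant for weaker norms in Section \ref{subsec:intro_weak}, and its variant for Morse--Bott functions in Section \ref{subsec:intro_MB}.

\subsection{Gradient inequalities for analytic functions on Banach spaces}
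\label{subsec:intro_analytic}
The statements use the following standard notion.

\begin{defn}[Gradient map]
(See Huang \cite[Definition 2.1.1]{Huang}.)
Suppose that $\sX$ and $\tilde\sX$ are Banach spaces, that $\tilde\sX$ is continuously embedded in $\sX^*$, and that $\sE$ is a $C^1$ function on an open set $\sU\subset\sX$. A \emph{gradient map} for $\sE$ is a continuous map $\sM:\sU\to\tilde\sX$ with $\sE'(x)v=\langle v,\sM(x)\rangle$ for all $x\in\sU$ and $v\in\sX$.
\end{defn}

\begin{mainthm}[Gradient inequality for functions with analytic gradient maps]
\label{thm:FM}
(Compare Feehan and Maridakis \cite[Theorems 1 and 2]{FM}.)
Suppose that $\sE:\sU\to\RR$ has an analytic gradient map $\sM:\sU\to\tilde\sX$, that $\sM(x_\infty)=0$, and that $\sM'(x_\infty):\sX\to\tilde\sX$ is Fredholm. Then, for some $Z>0$, $\sigma\in(0,1]$, and $\theta\in[1/2,1)$,
\begin{equation}
\label{eq:LS}
\|\sM(x)\|_{\tilde\sX}\geq Z|\sE(x)-\sE(x_\infty)|^\theta
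\quad\text{for all } x\in\sU \text{ with } \|x-x_\infty\|_\sX<\sigma.
\end{equation}
\end{mainthm}

This is \cite[Theorem 2]{FM} without its hypotheses that $\sX$ embed in $\tilde\sX$, that the resulting embedding in $\sX^*$ be definite, and that the index be zero. The choice $\tilde\sX=\sX^*$ gives \cite[Theorem 1]{FM}. That those hypotheses can be omitted is already known, and we shall prove the following more general statement directly.

\begin{mainthm}[Gradient inequality for analytic maps that dominate the derivative]
\label{thm:general}
(See Dall'Acqua, Rupp, Sch\"atzle, and Schlierf \cite[Theorem 2.1]{DRSS}.)
Let $\sX$ and $\tilde\sX$ be any Banach spaces and let $\sU\subset\sX$ be open. Suppose that $\sE:\sU\to\RR$ and $\sM:\sU\to\tilde\sX$ are analytic and that, for some constant $C$,
\begin{equation}
\label{eq:dominate}
\|\sE'(x)\|_{\sX^*}\leq C\|\sM(x)\|_{\tilde\sX},\quad\forall\,x\in\sU.
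\end{equation}
If $\sM(x_\infty)=0$ and $\sM'(x_\infty)$ has finite-dimensional kernel and closed, complemented range, then the conclusion of Theorem \ref{thm:FM} holds.
\end{mainthm}

\begin{rmk}[Comparison with previous proofs]
The proof in \cite[Lemma 2.3 and Proposition 2.7]{FM} associates to $x$ a point $y$ on a finite-dimensional submanifold. Before applying {\L}ojasiewicz's inequality, it must
\begin{enumerate}
\item prove that a modified Hessian is invertible, using symmetry, definiteness, and the index;
\item prove the distance estimate $\|x-y\|_\sX\leq C\|\sM(x)\|_{\tilde\sX}$;
\item compare the energies at $x$ and $y$; and
\item compare the gradients at $x$ and $y$.
\end{enumerate}
The proof in \cite{DRSS} replaces (1) by the solution of a projected equation with two parameters. It obtains (2) from the uniqueness and Lipschitz continuity of that solution, (3) from a second-order Taylor expansion, and (4) from a further mean value estimate.

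In our proof, (1) is the identity $P+B\sM'(0)=\id$ and (2) is replaced by the identity $\Phi(x)-Px=B\sM(x)$. Steps (3) and (4) are both read off from the single bound \eqref{eq:segment}. No projected equation, submanifold, or second-order expansion appears, and $P$ need not be a projection. The underlying reduction is not new: for the parametrix constructed in Lemma \ref{lem:parametrix}, the restriction of $\sE\circ\Phi^{-1}$ to $\Ran P$ is the classical Lyapunov--Schmidt reduction of $\sE$. The saving comes from the formula for $\Phi$ and from making the estimates in its image. It also allows the same few lines to prove Theorems \ref{thm:weak} and \ref{thm:MB}, which are not covered by \cite[Theorem 2.1]{DRSS}.
\end{rmk}

\subsection{Gradient inequalities in weaker norms}
\label{subsec:intro_weak}
For gradient flows one wishes to measure $\sM(x)$ in a norm weaker than that of $\tilde\sX$, usually an $L^2$ norm. As in \cite{FM}, an embedding $\sX\subset\sX^*$ is \emph{definite} if $\langle v,v\rangle\neq0$ for all non-zero $v\in\sX$.

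\begin{mainthm}[Gradient inequality in a weaker norm]
\label{thm:weak}
(Compare Feehan and Maridakis \cite[Theorem 3]{FM}.)
In the setting of Theorem \ref{thm:FM}, suppose that $\sM'(x_\infty)$ has index zero and that there are continuous embeddings of Banach spaces
\[
\sX\subset\tilde\sX\subset\tilde\sG\subset\sX^*
\quad\text{and}\quad
\sX\subset\sG
\]
such that $\sX\subset\sX^*$ is definite and
\begin{equation}
\label{eq:duality}
|\langle v,w\rangle|\leq C\|v\|_\sG\|w\|_{\tilde\sG},\quad\forall\,v\in\sX,\ w\in\tilde\sX.
\end{equation}
Suppose also that each $\sM'(x)$ extends to an operator $\sM_1(x)\in\sL(\sG,\tilde\sG)$, that $\sM_1:\sU\to\sL(\sG,\tilde\sG)$ is continuous, and that $\sM_1(x_\infty)$ is Fredholm. Then the conclusion of Theorem \ref{thm:FM} holds with $\|\sM(x)\|_{\tilde\sG}$ on the left-hand side of \eqref{eq:LS}.
\end{mainthm}

\begin{rmk}[On the hypotheses of Theorem \ref{thm:weak}]
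Condition \eqref{eq:duality} is not assumed in \cite[Theorem 3]{FM}, but that statement is false without it, by Example \ref{exmp:counter} below. The condition is automatic in the case for which the theorem is designed in \cite[Section 1.2]{FM}, where $\sG\subset\tilde\sG$ and $\tilde\sG$ is a Hilbert space whose inner product induces the pairing. It also holds for $\sG=W^{1,2}$ and $\tilde\sG=W^{-1,2}$ with the usual pairing. Feehan imposes a condition of this kind in his later work on Morse--Bott functions \cite[Section 1.2]{FeehanYM}.

The statement of \cite[Theorem 3]{FM} mentions only the analyticity of $\sE$. We take $\sM$ to be analytic, as does \cite[Proposition 2.10 (2)]{FM}, from which that theorem is deduced.
\end{rmk}

\begin{exmp}[Failure of the inequality without the duality hypothesis]
\label{exmp:counter}
Let $h^s$ be the Hilbert space of real sequences with $\|x\|_{h^s}^2=\sum_{n\geq1}n^{2s}x_n^2<\infty$, and identify $(h^1)^*$ with $h^{-1}$ through $\langle v,w\rangle=\sum v_nw_n$. Choose
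\[
\sX=\tilde\sX=h^1,\qquad \sG=\tilde\sG=h^{-1},\qquad \sE(x)=\tfrac12\sum_{n\geq1}x_n^2,\qquad x_\infty=0.
\]
Then $\sM(x)=x$, and $\sM'(x)$ and $\sM_1(x)$ are identity operators, so every hypothesis of \cite[Theorem 3]{FM} holds. Fix $t\in(0,\sigma)$ and let $x$ have $n$-th entry $t/n$ and all other entries zero. Then
\[
\|x\|_\sX=t,\qquad \|\sM(x)\|_{\tilde\sG}=\frac{t}{n^2},\qquad \sE(x)=\frac{t^2}{2n^2}.
\]
For every $\theta<1$, the ratio $\|\sM(x)\|_{\tilde\sG}/\sE(x)^\theta$ tends to zero as $n\to\infty$. The origin is a nondegenerate critical point, so the corresponding half of \cite[Theorem 4]{FM} fails as well. The gap is in the proof of \cite[Proposition 2.10]{FM}, where an $\sX$ norm is estimated using \cite[Lemma 2.9]{FM}, which controls only a $\sG$ norm. It does not affect \cite[Theorems 1 and 2]{FM}.
\end{exmp}

\subsection{Gradient inequalities for Morse--Bott functions on Banach spaces}
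\label{subsec:intro_MB}
When the critical set is a nondegenerate submanifold, analyticity is unnecessary and the exponent is optimal.

\begin{mainthm}[Gradient inequality with exponent one half]
\label{thm:MB}
(Compare Feehan and Maridakis \cite[Theorem 4]{FM}.)
In Theorem \ref{thm:FM}, \ref{thm:general}, or \ref{thm:weak}, let $\sE$ and $\sM$ be $C^1$ rather than analytic. Suppose that, near $x_\infty$, the set $\sC=\sM^{-1}(0)$ is a $C^1$ submanifold with $T_{x_\infty}\sC=\Ker\sM'(x_\infty)$. Then the conclusion of that theorem holds with $\theta=1/2$.
\end{mainthm}

\begin{rmk}[Previous results for Morse--Bott functions]
For a gradient map, $\sC$ is the critical set of $\sE$ and $\Ker\sM'(x_\infty)=\Ker\sE''(x_\infty)$. The hypothesis on $\sC$ therefore holds when $\sE$ is Morse--Bott at $x_\infty$ in the sense of \cite[Definition 1.10]{FM}. Earlier results of this type are due to Simon \cite[Lemma 3.13.1]{Simon96} and Chill \cite[Corollary 3.12]{Chill}. Feehan \cite{FeehanYM} gives a direct proof that also allows infinite-dimensional kernels.
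\end{rmk}

\subsection{Outline of the article}
Sections \ref{subsec:prelim} and \ref{subsec:finite} recall the classical facts that we use. Section \ref{subsec:proof} contains the proofs of Theorems \ref{thm:FM} and \ref{thm:general}. Theorems \ref{thm:weak} and \ref{thm:MB} are proved in Sections \ref{subsec:proof_weak} and \ref{subsec:proof_MB}.

\subsection{Notation and conventions}
Banach spaces are real, $\sL(\sX,\sY)$ is the space of bounded linear operators, and $\langle v,w\rangle=w(v)$ for $v\in\sX$ and $w\in\sX^*$. Embeddings are treated as inclusions. The letter $C$ stands for a positive constant that is independent of the points and vectors in an inequality and may change between occurrences. By translating and subtracting a constant, we assume throughout Section \ref{sec:proofs} that $x_\infty=0$ and $\sE(0)=0$, and we write $L=\sM'(0)$.

\section{Proofs of the gradient inequalities for analytic and Morse--Bott functions}
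\label{sec:proofs}

\subsection{Preliminaries from functional analysis}
\label{subsec:prelim}
Compositions of analytic maps of Banach spaces are analytic \cite[p. 1079]{Whittlesey}. We use the Inverse Function Theorem in the following form \cite[Theorem 4.F and Corollary 4.37]{Zeidler}. If $\Phi$ is a $C^1$ (respectively, analytic) map from a neighborhood of $0\in\sX$ into $\sX$, with $\Phi(0)=0$ and $\Phi'(0)=\id$, then $\Phi$ restricts to a bijection between two open neighborhoods of the origin whose inverse is $C^1$ (respectively, analytic). We also need the easy half of Atkinson's characterization of Fredholm operators.

\begin{lem}[Left parametrix]
\label{lem:parametrix}
If $L\in\sL(\sX,\tilde\sX)$ has finite-dimensional kernel and closed, complemented range, then there is an operator $B\in\sL(\tilde\sX,\sX)$ such that $P=\id-BL$ has finite rank. One may take $P$ to be a projection onto $\Ker L$.
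\end{lem}

\begin{proof}
Let $\sX_0$ be a closed complement of $\Ker L$ and let $Q$ be a bounded projection onto $\Ran L$. Set $B=(L|_{\sX_0})^{-1}Q$, which is bounded by the Open Mapping Theorem.
\end{proof}

\subsection{The finite-dimensional gradient inequality}
\label{subsec:finite}

\begin{thm}[{\L}ojasiewicz gradient inequality]
\label{thm:Loj}
(See {\L}ojasiewicz \cite[Proposition 1, p. 92]{Loj} or Bierstone and Milman \cite[Proposition 6.8]{BM}.)
Let $\Gamma$ be an analytic function near the origin of a finite-dimensional normed space $K$, with $\Gamma(0)=0$ and $\Gamma'(0)=0$. Then there are $C>0$ and $\theta\in(0,1)$ such that $|\Gamma(k)|^\theta\leq C\|\Gamma'(k)\|_{K^*}$ for all $k$ near the origin.
\end{thm}

Since $|\Gamma|\leq1$ near the origin, we may increase $\theta$ so that $\theta\in[1/2,1)$.

\subsection{Proof of the gradient inequalities for analytic functions}
\label{subsec:proof}

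\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose $B$ such that $P=\id-BL$ has finite rank, and set
\[
\Phi(x):=Px+B\sM(x).
\]
Then $\Phi(0)=0$ and $\Phi'(0)=\id$, so $\Phi$ has an analytic local inverse $\Psi$ on an open ball $\sV$ centered at the origin. Put $\sF:=\sE\circ\Psi$ and $\sN:=\sM\circ\Psi$, and shrink $\sV$ so that $\Psi'$ and $\sN'$ are bounded. By \eqref{eq:dominate} and the chain rule, for $z\in\sV$ and $v\in\sX$,
\begin{equation}
\label{eq:chart}
|\sF'(z)v|\leq C\|\sN(z)\|_{\tilde\sX}\|v\|_\sX
\quad\text{and}\quad
\|\sN'(z)v\|_{\tilde\sX}\leq C\|v\|_\sX.
\end{equation}

Let $x$ be close to the origin and put $m:=\|\sM(x)\|_{\tilde\sX}\leq1$. The segment $S\subset\sV$ from $\Phi(x)$ to $Px$ has length $\|B\sM(x)\|_\sX\leq Cm$, and $\|\sN\|_{\tilde\sX}=m$ at its endpoint $\Phi(x)$. By \eqref{eq:chart}, we therefore have $\|\sN\|_{\tilde\sX}\leq Cm$ on all of $S$, and so
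\begin{equation}
\label{eq:segment}
|\sF'(z)v|\leq Cm\|v\|_\sX,\quad\forall\,z\in S,\ v\in\sX.
\end{equation}
Integration along $S$ gives
\begin{equation}
\label{eq:energy}
|\sE(x)|=|\sF(\Phi(x))|\leq|\sF(Px)|+Cm^2.
\end{equation}
Theorem \ref{thm:Loj} for the restriction of $\sF$ to $\Ran P$, together with \eqref{eq:segment} at $z=Px$, gives $|\sF(Px)|\leq Cm^{1/\theta}$ for some $\theta\in[1/2,1)$ independent of $x$. As $m^2\leq m^{1/\theta}$, we obtain $|\sE(x)|\leq Cm^{1/\theta}$, which is \eqref{eq:LS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FM}]
The embedding $\tilde\sX\subset\sX^*$ gives \eqref{eq:dominate}, and the range of a Fredholm operator is closed and complemented. Integrating the power series of $\sM$ term by term in $\sE(x)=\int_0^1\langle x,\sM(tx)\rangle\,dt$ shows that $\sE$ is analytic near the origin. Hence Theorem \ref{thm:general} applies.
\end{proof}

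\subsection{Proof of the gradient inequality in a weaker norm}
\label{subsec:proof_weak}
To repeat the argument in weaker norms, we need a parametrix that is also bounded in those norms. We use a seminorm on $\sX$, which spares us a comparison of the kernels of $L$ and $\sM_1(0)$.

\begin{lem}[Parametrix for two pairs of norms]
\label{lem:weak}
Assume the hypotheses of Theorem \ref{thm:weak}, with $\sM$ only required to be $C^1$. Then there are an operator $B\in\sL(\tilde\sX,\sX)$, for which $\id-BL$ is a projection onto $\Ker L$, and a seminorm $[\,\cdot\,]\leq\|\cdot\|_\sG$ on $\sX$ such that, for all $v\in\sX$, $w\in\tilde\sX$, and $x\in\sU$,
\begin{gather}
\label{eq:weakB}
[Bw]\leq C\|w\|_{\tilde\sG},
\\
\label{eq:weakpair}
|\langle v,w\rangle|\leq C[v]\,\|w\|_{\tilde\sG},
\\
\label{eq:weakM}
\|\sM'(x)v\|_{\tilde\sG}\leq\|\sM_1(x)\|\,[v],
\\
\label{eq:weakdiff}
\|(\sM'(x)-L)v\|_{\tilde\sG}\leq\|\sM_1(x)-\sM_1(0)\|\,[v].
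\end{gather}
\end{lem}

\begin{proof}
By definiteness, $\Ker L$ has bases $\{k_i\}$ and $\{e_i\}$ with $\langle k_i,e_j\rangle=\delta_{ij}$. Following Simon, we add a finite-rank term to the Hessian and define $A\in\sL(\sX,\tilde\sX)$ by
\[
Av:=Lv+\sum_i\langle v,e_i\rangle e_i,
\]
so that $Ak_i=e_i$. Because $\sE$ is $C^2$, we have $\langle u,\sM'(x)v\rangle=\langle v,\sM'(x)u\rangle$ for $u,v\in\sX$, and $A$ has the same symmetry. If $Av=0$, then $\langle v,e_i\rangle=\langle k_i,Av\rangle=0$ for all $i$. Hence $v\in\Ker L$ and $v=\sum_i\langle v,e_i\rangle k_i=0$. Since $A$ is Fredholm of index zero, it is invertible. Set $B:=A^{-1}$. Then $(\id-BL)v=\sum_i\langle v,e_i\rangle k_i$, which defines a projection onto $\Ker L$.

Let $\sG_0$ be the closure of $\sX$ in $\sG$. By \eqref{eq:duality}, the functional $\langle\cdot,w\rangle$ extends continuously to $\sG_0$ for each $w\in\tilde\sX$. Thus $A$ extends to an operator $A_1\in\sL(\sG_0,\tilde\sG)$ that differs from $\sM_1(0)|_{\sG_0}$ by an operator of finite rank. As $\sM_1(0)$ is Fredholm, $A_1$ is bounded below on a closed subspace of finite codimension in $\sG_0$, and so has closed range. Define
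\[
[v]:=\inf\{\|v-g\|_\sG: g\in\Ker A_1\}.
\]
The Open Mapping Theorem gives $[v]\leq C\|Av\|_{\tilde\sG}$, which is \eqref{eq:weakB}.

Let $g\in\Ker A_1$. By symmetry and continuity, $\langle g,Au\rangle=\langle u,A_1g\rangle=0$ for all $u\in\sX$. Since $A$ is onto, $\langle g,w\rangle=0$ for all $w\in\tilde\sX$. In the same way, $\langle u,\sM_1(x)g\rangle=\langle g,\sM'(x)u\rangle=0$ for all $u\in\sX$, and so $\sM_1(x)g=0$ because $\tilde\sG\subset\sX^*$. We may therefore replace $v$ by $v-g$ in $\langle v,w\rangle$ and in $\sM_1(x)v$. Estimating in terms of $\|v-g\|_\sG$ and taking the infimum over $g$ gives \eqref{eq:weakpair}, \eqref{eq:weakM}, and \eqref{eq:weakdiff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Define $\Phi$, $\Psi$, $\sF$, and $\sN$ as in Section \ref{subsec:proof}, with $B$ given by Lemma \ref{lem:weak}. Since $\Phi'(x)v-v=B(\sM'(x)-L)v$, the bounds \eqref{eq:weakB} and \eqref{eq:weakdiff} give $[\Phi'(x)v-v]\leq\frac12[v]$ for $x$ near the origin. After shrinking $\sV$, we thus have $[\Psi'(z)v]\leq2[v]$ and $\|\sM_1(\Psi(z))\|\leq C$ for $z\in\sV$. The chain rule, \eqref{eq:weakpair}, and \eqref{eq:weakM} now yield
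\[
|\sF'(z)v|\leq C\|\sN(z)\|_{\tilde\sG}\,[v]
\quad\text{and}\quad
\|\sN'(z)v\|_{\tilde\sG}\leq C[v]
\]
in place of \eqref{eq:chart}.

Put $m:=\|\sM(x)\|_{\tilde\sG}$. Measured in the seminorm, the segment $S$ has length $[B\sM(x)]\leq Cm$ by \eqref{eq:weakB}. As before, $\|\sN\|_{\tilde\sG}\leq Cm$ on $S$, and so $|\sF'(z)v|\leq Cm[v]$ for $z\in S$. Integration along $S$ gives \eqref{eq:energy}, and \eqref{eq:segment} holds because $[v]\leq C\|v\|_\sX$. Theorem \ref{thm:Loj} then gives $|\sE(x)|\leq Cm^{1/\theta}$ exactly as in Section \ref{subsec:proof}.
\end{proof}

\subsection{Proof of the gradient inequalities for Morse--Bott functions}
\label{subsec:proof_MB}

\begin{proof}[Proof of Theorem \ref{thm:MB}]
Both derivations of \eqref{eq:energy} use only that $\sE$ and $\sM$ are $C^1$, and in both we may take $P$ to be a projection onto $K=\Ker L$. It therefore suffices to show that $\sF$ vanishes near the origin in $K$.

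The map $P|_\sC:\sC\to K$ has derivative $\id_K$ at the origin. Hence each small $k\in K$ equals $Pc$ for some small $c\in\sC$. Since $\sM(c)=0$, we have $\Phi(c)=k$ and thus $\sN(k)=0$. By \eqref{eq:chart}, $\sF'(k)=0$. It follows that $\sF=\sF(0)=0$ on a ball in $K$, and \eqref{eq:energy} becomes $|\sE(x)|\leq Cm^2$.
\end{proof}

\end{document}
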